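\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title{Two couplings for the coin-turning walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coin-turning, scaling limits, cooling dynamics, zigzag process,
telegraph process, Skorokhod embedding}
\subjclass[2020]{60F17, 60G50, 60J10}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{abstract}
Engl\"ander, Volkov and Wang determined the scaling limit of the coin-turning
walk under cooling dynamics. It is a random ray, a zigzag process or a Brownian
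motion, depending on how the turning probabilities compare with $1/n$. We give
a short, self-contained proof of their theorem by building the walk out of its
limit. No tightness argument, convergence of point processes or functional limit
theorem is used.

The proof needs weaker hypotheses than the original one. It also gives the
invariance principle for heating dynamics without a domination assumption.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let us first recall the model of \cite{EV2018,EVW2020}. Fix numbers
$p_n\in[0,1]$, $n\ge1$, with $p_1=1/2$, and write $q_n:=1-p_n$. Starting from
$Y_0:=1$, let
$$
Y_n:=\begin{cases}
-Y_{n-1},&\text{with probability }p_n\quad(\text{a ``turn''});\\
Y_{n-1},&\text{with probability }q_n,
\end{cases}
$$
all turns being independent. For $n\ge1$ the variable $Y_n$ is a \emph{fair
sign}, that is, it is uniform on $\{-1,1\}$.

\begin{definition}[Coin-turning walk]
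The \emph{coin-turning walk} is $S_t:=\int_0^tY_{\lceil s\rceil}\dd s$, $t\ge0$.
Thus $S_n=Y_1+\dots+Y_n$, and $S$ is linear between integer times.
\end{definition}

The diffusive scaling of $S$ is described by the quantities
$$
e_{n,k}:=\prod_{i=n+1}^k(1-2p_i),\qquad
a_n:=\sum_{k=n}^\infty e_{n,k},\qquad
v_m:=\sum_{k=1}^m4p_kq_ka_k^2,
$$
where $e_{n,n}=1$ and $v_0=0$, and by the time change
$Z(x):=\inf\{m\ge1:\ v_m\ge x\}$. If the series $a_n$ converges for all large
$n$, then it converges for all $n$, and for $n\ge2$ the definitions give
\begin{align}
a_{n-1}-1&=(1-2p_n)a_n,\label{rec}\\
v_n-v_{n-1}&=a_n^2-(1-2p_n)^2a_n^2=a_n^2-(a_{n-1}-1)^2.\label{dv}
\end{align}

The purpose of this note is to give a simple proof of the main theorem of
\cite{EVW2020}, which finds the scaling limit of $S$ when $p_n\to0$. We use two
exact constructions of the walk.
\begin{itemize}
\item Take a sign that flips at rate one, and look at it at suitable
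deterministic times. The signs observed are the steps of the walk.
\item Run a Brownian particle, and let a walker take its $k$th step towards the
particle as soon as their distance reaches $a_k$. The walker performs the
coin-turning walk, and $v_k$ is the mean time of its $k$th step.
\end{itemize}
In both cases the limit process lives on the same probability space as the walk,
and we estimate the uniform distance between them directly.

\section{Review of earlier work}
\subsection{The proof in \cite{EVW2020}}
Limit laws for $S_n$ at a single time were found in \cite{EV2018}; occupation
laws for related finite chains appeared earlier in \cite{DS2007}. The functional
result is Theorem~4 of \cite{EVW2020} (we use the numbering of the arXiv
version). Its three nontrivial cases are proved there by three methods.
\begin{itemize}
\item For $p_n=o(1/n)$, tightness is combined with a variance comparison and a
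variance limit from \cite{EV2018}.
\item For $p_n=c/n$, a Poisson limit for the number of turns is proved by
induction and upgraded to convergence of random measures. The map from measures
to paths is then shown to be continuous, and finite dimensional convergence and
tightness are checked.
\item For $np_n\uparrow\infty$ and $p_n\downarrow0$, Drogin's invariance
principle \cite{D1972} is applied to the martingale $S_{n-1}+a_nY_n$. Its
hypothesis is verified through integral estimates of $a_n$ and $a_n-a_{n-1}$ and
the Stolz--Ces\`aro theorem.
\end{itemize}
Higher dimensional versions of the walk are studied in \cite{EV2022}. The model
is also a topic of the monograph \cite{EV2024}, which we have not consulted.

\subsection{Results by Bouguet and Cloez, and by Cruz-Su\'arez}
Bouguet and Cloez \cite{BC2018} treat the critical order in logarithmic time,
using the asymptotic pseudotrajectories of \cite{BBC2017}. The most direct
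argument we know for this order is the recent one of Cruz-Su\'arez
\cite[Section~3.2]{CS2026}. He proves that $Y_{\lfloor ne^u\rfloor}$ converges
to a stationary telegraph process by Le~Cam's inequality, Aldous's tightness
criterion and the continuous mapping theorem, and then passes to sums of the
signs by truncation. Here these steps are replaced by the single inequality
\eqref{L1}, which covers $p_n=o(1/n)$ as well.

\subsection{Sources of the ideas used here}
The quantities $a_n$ and $v_n$, the identities \eqref{rec} and \eqref{dv}, the
martingale $S_{n-1}+a_nY_n$ and the condition $a_n^2=o(v_n)$ come from
\cite{EVW2020}, as does an asymptotic form of the bound \eqref{upper}. The link
between persistent walks and Poisson sign changes is classical \cite{K1974}, and
logarithmic time is used in \cite{BC2018,CS2026}. Our second construction is a
Skorokhod embedding of the martingale just mentioned. This way of proving
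invariance principles is due to Skorokhod \cite{S1965} and, for martingales, to
Strassen \cite{St1967}; see also \cite{O2004}. It is especially simple here,
because the times between the steps turn out to be independent, although the
steps are not.

What we add is the use of these two exact constructions for this walk, and the
observation that $a_n/n$ is monotone, which removes the need to estimate
$a_n-a_{n-1}$. No result from the papers above is assumed in the proofs.

\section{Main results}
\subsection{Cooling regime}
We need two definitions.

\begin{definition}[Zigzag process]
Let $c\ge0$. Take a Poisson point process on $(0,\infty)$ with intensity
$\frac cx\dd x$, and an independent fair sign $R$. The \emph{zigzag process}
with parameter $c$ is the continuous path started at $0$ whose slope equals $R$
at time $1$ and changes sign exactly at the Poisson points.\footnote{The slope
at any other fixed positive time is again a fair sign independent of the points.
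So the reference time does not matter, and this is the limit obtained in
\cite{EVW2020}.} For $c=0$ it is the \emph{random ray} $t\mapsto Rt$.
\end{definition}

\begin{definition}[Invariance principle]\label{def.ip}
We say that the \emph{invariance principle} holds if the series $a_n$ converge,
$v_n\to\infty$, and the processes $(S_{Z(nt)}/\sqrt n)_{t\ge0}$ converge in law
to standard Brownian motion, for the topology of locally uniform convergence.
To work in $C[0,\infty)$, one interpolates the step function
$x\mapsto S_{Z(x)}$ linearly between the points $v_k$. We prove the convergence
for both versions.
\end{definition}

\begin{theorem}[Cooling regime]\label{main}
Let $S^n(t):=S_{nt}/n$, $t\ge0$.
\begin{enumerate}
\item \underline{Supercritical case.} If $\sum_np_n<\infty$, then there is a
fair sign $R$ such that $\sup_{t\ge0}|S^n(t)-Rt|\to0$ almost surely.
\item \underline{Strongly critical case.} If $np_n\to0$, then $S^n$ converges
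in law on $C[0,\infty)$ to the random ray.
\item \underline{Critical case.} If $np_n\to c\in(0,\infty)$, then $S^n$
converges in law on $C[0,\infty)$ to the zigzag process with parameter $c$.
\item \underline{Subcritical case.} Suppose that $A_n:=np_n\to\infty$, and that
$A_n\le A_{n+1}$ and $p_n\le1/2$ for all large $n$. Then the invariance
principle holds.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison of hypotheses]
This contains Theorem~4 of \cite{EVW2020}. There one assumes in addition that
$\sum_np_n=\infty$ in (2), that $p_n=c/n$ for large $n$ in (3), and that
$p_n\downarrow0$ in (4). The extension of (3) to $np_n\to c$ is already
indicated in a remark of that paper. $\hfill\diamond$
\end{remark}

\subsection{The other regimes}
The second construction also gives the other invariance principles of
\cite{EVW2020}.

\begin{theorem}[Invariance principle without cooling]\label{other}
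The invariance principle holds under either of the following conditions:
\begin{itemize}
\item[(i)] $0<\liminf_np_n\le\limsup_np_n<1$;
\item[(ii)] $p_n\ge1/2$ for all large $n$, and
$\sum_kq_{2k}=\sum_kq_{2k+1}=\infty$.
\end{itemize}
\end{theorem}

Part (i) is Theorem~5 of \cite{EVW2020}. Part (ii) extends their Theorem~3(a),
which also requires that $q_n\to0$ and that the $q_n$ of one parity dominate, up
to a constant, all later terms of the other parity.

\section{Examples and an open problem}
The following sequences fall outside the hypotheses of \cite{EVW2020}.

\begin{example}[Non-monotone cooling]
Let $p_n=\lfloor\log n\rfloor/n$ for $n\ge2$. This sequence goes up whenever
$\lfloor\log n\rfloor$ does, but Theorem~\ref{main}(4) applies.
\end{example}

\begin{example}[Heating without domination]
For $n\ge2$ let $q_n=n^{-2}$ if $3$ divides $n$, and $q_n=n^{-1}$ otherwise.
Neither parity dominates, since $q_{6j}/q_{6j+1}\to0$ and
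$q_{6j+3}/q_{6j+4}\to0$. Still, Theorem~\ref{other}(ii) applies.
\end{example}

\begin{problem}[A converse]
Proposition~\ref{embed} below derives the invariance principle from
$v_n\to\infty$ and $a_n^2=o(v_n)$. Is the second condition also necessary?
\end{problem}

\section{Proofs}
We first describe the telegraph process and the Brownian construction, and then
go through the cases.

\subsection{Preparation I: The telegraph process}
Take a Poisson point process of rate one on $\R$ and an independent fair sign
$\eta(0)$. Let $\eta:\R\to\{-1,1\}$ be the right-continuous function that
changes sign exactly at the Poisson points. For every fixed $u$, the value
$\eta(u)$ is a fair sign independent of the points. The numbers of sign changes
in disjoint intervals are independent. A Poisson variable of mean $\ell$ is odd
with probability $(1-e^{-2\ell})/2$, so
\begin{equation}\label{odd}
\E|\eta(u)-\eta(w)|=2\,\P(\eta(u)\ne\eta(w))=1-e^{-2|u-w|}.
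\end{equation}
For $c>0$, the map $u\mapsto e^{u/c}$ sends Lebesgue measure to
$\frac cx\dd x$. Hence
\begin{equation}\label{zig}
X(t):=\int_0^t\eta(c\log s)\dd s,\qquad t\ge0,
\end{equation}
is the zigzag process with parameter $c$. For $c=0$ the same formula gives the
random ray.

\subsection{Preparation II: A walker that follows a Brownian particle}
Start a Brownian motion at $x\in[-a,a]$, and let $\theta$ be its hitting time of
$\{-a,a\}$. By optional stopping, its mean position at time $\theta$ is $x$, and
$\E\theta=a^2-x^2\le a^2$. The Markov property at time $s$ then gives
$\E(\theta-s)^+\le a^2\,\P(\theta>s)$, so
\begin{equation}\label{exit}
\E\theta^2=2\int_0^\infty\E(\theta-s)^+\dd s\le2a^2\,\E\theta .
\end{equation}
By symmetry, the law of $\theta$ depends only on $a$ and $|x|$.

\begin{proposition}[Brownian coupling]\label{embed}
Suppose that the series $a_n$ converge, $v_n\to\infty$ and $a_n^2=o(v_n)$. Then
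$S$ and a standard Brownian motion $B$ can be defined on one probability space
so that
$$
D_r:=r^{-1/2}\sup_{0\le x\le r}|S_{Z(x)}-B(x)|\longrightarrow0
\quad\text{in probability, as }r\to\infty .
$$
In particular, the invariance principle holds.
\end{proposition}

\begin{proof}
\underline{Construction.} Given $B$, put $\tau_0:=0$, $S_0:=0$, $Y_0:=1$. For
$k\ge1$ define $\tau_k$, the sign $Y_k$ and $S_k:=S_{k-1}+Y_k$ by
$$
\tau_k:=\inf\{t\ge\tau_{k-1}:\ |B(t)-S_{k-1}|=|a_k|\},\qquad
B(\tau_k)=S_{k-1}+a_kY_k .
$$
(If $a_k=0$, both signs satisfy the last equation, and we let an independent
coin decide, with probability $p_k$, that $Y_k=-Y_{k-1}$.) The $k$th stage
starts from the relative position
$$
B(\tau_{k-1})-S_{k-1}=(1-2p_k)a_kY_{k-1}\in[-|a_k|,|a_k|].
$$
Indeed, for $k=1$ both sides vanish, while for $k\ge2$ the left side is
$(a_{k-1}-1)Y_{k-1}$ and \eqref{rec} applies.

Condition on the first $k-1$ stages and use the strong Markov property. The exit
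position $a_kY_k$ has conditional mean $(1-2p_k)a_kY_{k-1}$, so $Y_k=-Y_{k-1}$
with conditional probability $p_k$. Thus $S$ is the coin-turning walk.
Moreover, the starting position has a deterministic absolute value. Hence the
durations $\theta_k:=\tau_k-\tau_{k-1}$ are independent, and by \eqref{exit},
$$
\E\theta_k=a_k^2-(1-2p_k)^2a_k^2=v_k-v_{k-1},\qquad
\Var(\theta_k)\le2a_k^2(v_k-v_{k-1}).
$$

\noindent\underline{Estimate.} Let $m:=Z(r)$ and $\alpha:=\max_{k\le m}|a_k|$.
Since $v_k\uparrow\infty$ and $a_k^2=o(v_k)$, we have $\alpha^2=o(v_m)$ as
$r\to\infty$. Since $v_k-v_{k-1}\le a_k^2$,
$$
0\le v_{Z(x)}-x\le\alpha^2\qquad\text{for }0\le x\le r .
$$
Taking $x=r$ shows that $v_m/r\to1$, and so $\alpha^2=o(r)$. For $\eps>0$,
Kolmogorov's maximal inequality gives
$$
\P\Big(\max_{k\le m}|\tau_k-v_k|>\eps r\Big)
\le\frac{2\alpha^2v_m}{\eps^2r^2}\longrightarrow0 .
$$
So, with probability tending to one, $|\tau_{Z(x)}-x|\le2\eps r$ for all
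$x\le r$. As $|S_k-B(\tau_k)|=|a_k-1|$, on this event
$$
D_r\le\frac{1+\alpha}{\sqrt r}
+\frac1{\sqrt r}\sup\big\{|B(y)-B(x)|:\ 0\le x\le r,\ y\ge0,\
|y-x|\le2\eps r\big\}.
$$
The first term tends to zero. By Brownian scaling, the law of the second does
not depend on $r$, and by continuity of $B$ this term tends to zero as
$\eps\to0$. Hence $D_r\to0$ in probability.

For the invariance principle, take $r=nT$ with $T>0$ fixed, and note that
$B(nt)/\sqrt n$ is a standard Brownian motion. Interpolation changes $S_{Z(x)}$
on $[0,r]$ by at most its largest jump there, and this is at most
$2\sqrt r\,D_r$ because $B$ is continuous. So both versions in
Definition~\ref{def.ip} converge.
\end{proof}

\subsection{Proof of Theorem \ref{main} -- supercritical case}
By the Borel--Cantelli lemma, there is an almost surely finite $L$ such that
$Y_k$ takes the same value $R$ for all $k>L$. As a limit of fair signs, $R$ is
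fair. Finally, $|S^n(t)-Rt|\le2L/n$ for all $t\ge0$. \qed

\subsection{Proof of Theorem \ref{main} -- strongly critical and critical cases}
Suppose that $np_n\to c\in[0,\infty)$. Choose $N\ge1$ such that $p_k<1/2$ for
$k>N$, and put
$$
h_k:=-\frac12\sum_{N<i\le k}\log(1-2p_i),\qquad k\ge1 .
$$
Fix $n$. The sequence $(\eta(h_k-h_n))_{k\ge1}$ starts with a fair sign and is
constant up to $k=N$. After that it turns independently, and by \eqref{odd} it
does so at step $k$ with probability $(1-e^{-2(h_k-h_{k-1})})/2=p_k$. It
therefore has the law of $(Y_{\max(k,N)})_{k\ge1}$. Changing the first $N$ steps
moves $S^n(t)=\int_0^tY_{\lceil ns\rceil}\dd s$ by at most $2N/n$, so we may
replace $S^n$ by
$$
X^n(t):=\int_0^t\eta\big(h_{\lceil ns\rceil}-h_n\big)\dd s .
$$
Since $h_k-h_{k-1}=(c+o(1))/k$, we have $h_{\lceil ns\rceil}-h_n\to c\log s$ for
every $s>0$. With $X$ as in \eqref{zig}, formula \eqref{odd} and bounded
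convergence give, for every $T>0$,
\begin{equation}\label{L1}
\E\sup_{t\le T}|X^n(t)-X(t)|
\le\int_0^T\Big(1-e^{-2|h_{\lceil ns\rceil}-h_n-c\log s|}\Big)\dd s
\longrightarrow0 .
\end{equation}
This proves (2) and (3). \qed

\subsection{Proof of Theorem \ref{main} -- subcritical case}
We check the hypotheses of Proposition~\ref{embed}. Choose $N$ such that
$p_k\le1/2$ and $1\le A_k\le A_{k+1}$ for $k\ge N$. For $k\ge n\ge N$ we have
$e_{n,k}\ge0$ and
$$
k\,e_{n,k}-(k+1)e_{n,k+1}=(2A_{k+1}-1)e_{n,k}\ge(2A_n-1)e_{n,k}.
$$
Sum over $k\ge n$. The partial sums on the left telescope and are at most $n$.
So the series $a_n$ converges, and
\begin{equation}\label{upper}
1\le a_n\le\frac n{2A_n-1},\qquad n\ge N .
\end{equation}
By \eqref{rec} and \eqref{upper}, for $n>N$,
$$
na_{n-1}=n+(n-2A_n)a_n\ge(2A_n-1)a_n+(n-2A_n)a_n=(n-1)a_n .
$$
Thus $a_n/n$ is non-increasing for $n\ge N$. Next, \eqref{dv} and $a_k\ge1$ give
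$v_{k+1}-v_k\ge a_{k+1}^2-a_k^2+a_k$ for $k\ge N$. Summing, we get for all large
$n$
$$
v_n\ge\sum_{k=N}^{n-1}a_k-a_N^2
\ge\frac{a_n}n\sum_{k=N}^{n-1}k-a_N^2\ge\frac{na_n}3 .
$$
Hence $v_n\to\infty$, and $a_n^2/v_n\le3a_n/n\le3/(2A_n-1)\to0$. This proves
(4), and the proof of Theorem~\ref{main} is complete. \qed

\subsection{Proof of Theorem \ref{other}}
By Proposition~\ref{embed}, it is enough to show that the $a_n$ exist and are
bounded, and that $v_n\to\infty$. We use the following consequence of
\eqref{rec}:
\begin{equation}\label{pair}
|a_{n-1}|+|a_n|\ge1 .
\end{equation}

(i) There is a $\rho<1$ such that $|1-2p_n|\le\rho$ for all large $n$. For such
$n$ we have $|a_n|\le1/(1-\rho)$ and $4p_nq_n\ge1-\rho^2$. By \eqref{pair},
$|a_n|\ge1/2$ infinitely often, so $v_n\to\infty$.

(ii) For large $n$, the terms $e_{n,k}=(-1)^{k-n}\prod_{i=n+1}^k(1-2q_i)$
alternate in sign, and their absolute values decrease to zero because
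$\sum_iq_i=\infty$. So $a_n$ exists and lies in $[0,1]$. By \eqref{pair},
$0\le1-a_{n-1}\le a_{n-2}$ for large $n$, and then \eqref{dv} gives
$$
a_n^2-v_n=(1-a_{n-1})^2-v_{n-1}\le a_{n-2}^2-v_{n-2}.
$$
Suppose that $v_n$ has a finite limit. Along each parity, $a_n^2-v_n$ is then
bounded and eventually monotone, so both $a_{2k}$ and $a_{2k+1}$ converge. By
\eqref{pair}, one of the two limits is positive. But
$v_n-v_{n-1}\ge2q_na_n^2$ for large $n$, and the $q_n$ are not summable along
that parity. This contradiction shows that $v_n\to\infty$. \qed

\end{document}
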